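\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsthm,amsmath}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\ints}{{\mathbb Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{problem}{Open problem}

\begin{document}

\title{Balance and Abelian Complexity of the $m$-bonacci Word over a Large Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Richomme, Saari and Zamboni proved that the Tribonacci word is $2$-balanced and that its Abelian complexity has maximum $7$. We study both constants for the $m$-bonacci word, the fixed point of $0\mapsto 01$, $1\mapsto 02$, \dots, $(m-1)\mapsto 0$. We show that the least $c_m$ for which this word is $c_m$-balanced satisfies $c_m=m/3+\Theta(\log m)$. In particular $c_m-m/3$ tends to infinity. The lower bound comes from a chip-firing construction on a cycle, repeated at every dyadic scale, and the upper bound from a maximum principle for integer-valued functions. We also show that the maximum of the Abelian complexity lies between $2.48^m$ and $16^m$ for all large $m$.
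\end{abstract}

\section{Introduction}

Fix an integer $m\geq 2$ and consider words over the alphabet $\{0,1,\dots,m-1\}$. We write $|U|$ for the length of a finite word $U$, $|U|_a$ for the number of times the letter $a$ appears in it, and $\Psi(U)=(|U|_0,\dots,|U|_{m-1})$ for its {\it Parikh vector}. The {\it $m$-bonacci word} $\bu$ is the fixed point of the morphism
\[\tau:\quad 0\mapsto 01,\quad 1\mapsto 02,\quad\dots,\quad (m-2)\mapsto 0(m-1),\quad (m-1)\mapsto 0.\]

\begin{definition}
The {\it balance constant} $c_m$ is the maximum of $|U|_a-|V|_a$ over all letters $a$ and all factors $U,V$ of $\bu$ with $|U|=|V|$. The {\it Abelian complexity} $\rho(n)$ is the number of distinct Parikh vectors of factors of $\bu$ of length $n$. We put $R_m=\max_n\rho(n)$.
\end{definition}

Both constants are finite, by a theorem of Adamczewski \cite{Adam}. For $m=2$ we have the Fibonacci word, which is Sturmian, so that $c_2=1$ and $R_2=2$ \cite{MH,CH}. For the Tribonacci word, Richomme, Saari and Zamboni \cite{RSZ} obtained $c_3=2$ and $R_3=7$. They asked whether $c_m\leq m-1$ in general, as had been stated in \cite{GJ}.

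The closest earlier work is that of B\v{r}inda, Pelantov\'a and Turek \cite{BPT}. Refining the spectral method of \cite{Adam,RSZ}, they proved that
\begin{equation}\label{bpt}
c_m\leq\lfloor\kappa m\rfloor+12,\qquad\text{where }\kappa\approx0.58.
\end{equation}
With a computer they also found that $c_4=c_5=3$ and that $c_m\leq\lceil (m+1)/2\rceil$ for $m\leq 12$. The lower bound they report for $m\geq4$ is $c_m\geq3$. In the first part of this paper we determine $c_m$ up to the constant in its second-order term:

\begin{theorem}\label{bal}
There is an absolute constant $C$ such that, for all $m\geq 2$,
\[\frac m3+\frac13\log_2m-6\;\leq\; c_m\;\leq\;\frac m3+C\log_2m.\]
\end{theorem}

Thus the estimate $c_m=m/3+O(1)$ is false, and the true order of $c_m-m/3$ is $\log m$. Our constant $C$ is large, and we do not determine the best one.

The proof turns the problem into a discrete heat equation with bounded forcing, and depends on the solutions being integer-valued. For the lower bound we adapt two ideas from the theory of sandpiles, Dhar's forbidden subconfigurations \cite{Dhar} and the least action principle \cite{FLP}. The upper bound is modelled on the two-point maximum principle for parabolic equations (see \cite{AC}).

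We then turn to the Abelian complexity. Turek \cite{Tur} computed $\rho(n)$ by finite automata for $m=3$ and $m=4$. For general $m$, the balance property alone gives $R_m\leq(c_m+1)^{m-1}$, a bound of size $e^{\Theta(m\log m)}$. The actual growth is exponential:

\begin{theorem}\label{ab}
For all sufficiently large $m$ we have $2.48^m\leq R_m\leq 16^m$.
\end{theorem}

The proofs use no computer calculation. The paper ends with two open problems.

\section{Proof of Theorem~\ref{bal}}

\subsection{Preliminaries}

Put $L=m-1$. For a vector $v=(v^0,\dots,v^{m-1})$, let $s(v)$ be the sum of its coordinates and $\|v\|$ its maximum norm. The incidence matrix $M$ of $\tau$ acts by $Mv=(s(v),v^0,\dots,v^{m-2})$. Its eigenvalues are the roots of $x^m-x^{m-1}-\dots-1$. One of them, $\beta$, lies in $(1,2)$ and tends to $2$ as $m\to\infty$, and the others have modulus less than $1$ \cite{Bra}. Let $\be=\Psi(0)$. The linear form
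\[\xi(v)=\sum_{a=0}^{m-1}(\beta^{-1}+\dots+\beta^{-(m-a)})\,v^a\]
satisfies $\xi(Mv)=\beta\xi(v)$ and $\xi(\be)=1$, and its coefficients lie in $[1/2,1]$.

For $r=1,2$, let $D_r$ be the set of finite sums $\sum_{k\geq0}\eps_kM^k\be$ with integer digits $|\eps_k|\leq r$. The prefixes of $\bu$ are exactly the words $\tau(p)$ and $\tau(p)0$ with $p$ a prefix. Their Parikh vectors are therefore exactly the sums with digits $0$ and $1$ (see also \cite{BPT}). It follows that $D_1$ consists of the vectors $\pm\Psi(U)$, with $U$ a possibly empty factor, and that $D_2$ consists of the vectors
\begin{equation}\label{four}
\Psi(p_1)+\Psi(p_2)-\Psi(p_3)-\Psi(p_4),\qquad p_1,\dots,p_4\text{ prefixes of }\bu.
\end{equation}
In particular
\[c_m=\max\{\|v\| : v\in D_2,\ s(v)=0\}.\]

To an integer sequence $(y_j)$ we attach
\[v_j=(y_j,\dots,y_{j+m-1}),\qquad s_j=s(v_j),\qquad \eps_j=y_j-s_{j+1}.\]
Then
\begin{equation}\label{rec}
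v_j=Mv_{j+1}+\eps_j\be\qquad\text{and}\qquad s_j+y_{j+m}=y_j+s_{j+1}.
\end{equation}
Conversely, every sequence of integer vectors satisfying the first relation arises in this way. If $y_j=Y_j-Y_{j+1}$, then $\eps_j=Y_j-2Y_{j+1}+Y_{j+m+1}$.

\begin{definition}
A sequence $Y:\ints\to\ints$ is {\it admissible} if $Y_j$ is constant for large $j$ and
\[|Y_{j-1}-2Y_j+Y_{j+m}|\leq2\qquad\text{for all }j\in\ints.\]
\end{definition}

For admissible $Y$ and $y_j=Y_j-Y_{j+1}$, every $v_j$ belongs to $D_2$.

\begin{lemma}\label{reduce}
\begin{itemize}
\item[(a)] If $Y$ is admissible and $|s_j|\leq2^{m-1}$, then $c_m\geq|y_{j+m-1}|-1$.
\item[(b)] For large $m$ there is an admissible $Y$ with $c_m-6\leq\sup_j|y_j|\leq m^3$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $v_j$ in the form \eqref{four}. Lengthening one of the prefixes by $|s_j|$ letters gives an element of $D_2$ with coordinate sum $0$. In $\bu=\tau^{m-1}(\bu)$, the letter $m-1$ occurs only as the last letter of the blocks $\tau^{m-1}(0)$, which have length $2^{m-1}$. So at most one of the added letters is $m-1$.

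(b) Take $v_0=\sum\eps_kM^k\be\in D_2$ with $s(v_0)=0$ and $\|v_0\|=c_m$, and let $v_j=\sum_{k\geq0}\eps_{j+k}M^k\be$ for $j\geq0$. By \eqref{rec},
\[2y_j=s_j+y_{j+m}+\eps_j,\qquad 2s_{j+1}=s_j+y_{j+m}-\eps_j.\]
Since $s_0=0$, induction gives $|s_j|,|y_j|\leq\|v_m\|+2$ for $0\leq j<m$. Hence $\|v_m\|\geq c_m-2$. Moreover, by \eqref{bpt},
\[|\xi(v_m)|\leq\beta^{-m}mc_m+\frac2{\beta-1}\leq3\]
for large $m$. Adding a letter to a prefix in \eqref{four} changes $\xi$ by an amount between $1/2$ and $1$, and we may choose the sign. After at most four additions we reach $v_0'\in D_2$ with $|\xi(v_0')|\leq1$ and $\|v_0'\|\geq c_m-6$.

Define $v_j'$ for $j\geq0$ from the digits of $v_0'$, as above. Inductively $|\xi(v'_{j+1})|\leq(|\xi(v_j')|+2)/\beta\leq3$. For $j<0$, put $v_j'=Mv'_{j+1}+\eps'_j\be$, with $|\eps'_j|\leq2$ chosen so that $|\xi(v_j')|\leq1$. This defines a sequence $(y'_j)_{j\in\ints}$, and $Y_j=\sum_{i\geq j}y'_i$ is admissible.

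Finally, lengthening a prefix as in (a) gives $v_j'=d\pm\Psi(W)$ for a word $W$ and a vector $d$ with $\|d\|\leq c_m$. Then $|W|/2\leq\xi(\Psi(W))\leq3+mc_m$, so $\|v_j'\|\leq c_m+6+2mc_m\leq m^3$ for large $m$.
\end{proof}

\subsection{The lower bound}

For $H:\ints\to\ints$ write $H''(x)=H(x-1)-2H(x)+H(x+1)$. We call $H$ a {\it profile} if it has period $L$ and $|H''|\leq2$. A profile is {\it reachable} if some admissible $Y$ satisfies $Y_j=H(j)$ for all sufficiently negative $j$. The zero profile is reachable, and if $H$ is reachable then so is $-H$.

\begin{lemma}\label{move}
Let $H\leq G$ be profiles that agree at some point. Suppose that
\[\sum_{x\in J}\bigl(G''(x)+1\bigr)\geq-1\]
for every interval $J$ on which $G>H$. If $H$ is reachable, then so is $G$.
\end{lemma}

\begin{proof}
Choose an admissible $Y$ and an integer $x_0$ such that $G(x_0)=H(x_0)$ and $Y_j=H(j)$ for $j\leq x_0+2L$. We define functions $Z_i$ of period $L$, starting from $Z_0=H$. For $i\geq1$ put $Z_i(x_0)=H(x_0)$ and, for $x=x_0+1,\dots,x_0+L-1$ in turn,
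\[Z_i(x)=\min\Bigl\{G(x),\ \Bigl\lfloor\frac{Z_i(x-1)+Z_{i-1}(x+1)}2\Bigr\rfloor+1\Bigr\}.\]
This rule is monotone and $H''\geq-2$, so $H=Z_0\leq Z_1\leq\dots\leq G$. Since $G''\leq2$, it follows that
\begin{equation}\label{sweep}
|Z_i(x-1)-2Z_i(x)+Z_{i-1}(x+1)|\leq2 .
\end{equation}

Let $\tilde Y_j=Y_j$ for $j\geq x_0$, and $\tilde Y_j=Z_i(j)$ for $x_0-iL\leq j<x_0-(i-1)L$, $i\geq1$. We check that $\tilde Y_{j-1}-2\tilde Y_j+\tilde Y_{j+m}$ lies in $[-2,2]$. For $j>x_0$ nothing has changed. For $j<x_0$ with $j\not\equiv x_0\pmod L$, this is \eqref{sweep}. For $j\leq x_0$ with $j\equiv x_0$, the expression lies between $H''(j)$ and $G''(j)$. So $\tilde Y$ is admissible.

For large $i$ the function $Z_i=Z$ does not depend on $i$, and it remains to show that $Z=G$. Wherever $Z<G$, the rule gives $Z''\leq-1$. If $Z\neq G$, let $J$ be a maximal interval on which $G-Z$ takes its largest value. Then $\sum_J(G-Z)''\leq-2$. Hence $\sum_J(G''+1)\leq-2$, contrary to the hypothesis.
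\end{proof}

We say that $H\to G$ is a {\it move} if $(H,G)$ or $(-H,-G)$ satisfies the conditions in the first two sentences of Lemma~\ref{move}. A profile is {\it constructible} if it is obtained from $0$ by finitely many moves. Constructible profiles are reachable. Their set is invariant under translations, under $H\mapsto-H$ and under $H(x)\mapsto H(-x)$.

A profile $H$ has {\it type $(n,N)$} if there are $x\in\ints$ and $e\in\{0,1,2\}$ such that
\[H''=2\text{ on }[x-n,x-1],\qquad H''(x)=e,\qquad H''=-1\text{ on }[x+1,x+2n+1],\]
and $N=3h+2e$, where $h=H(x)-H(x-1)$. In that case
\begin{equation}\label{peak}
H(x+1)-H(x)=h+e\geq N/3.
\end{equation}
The next lemma gains one unit in $N$ at the cost of halving $n$. It is the source of the logarithm.

\begin{lemma}\label{halve}
Let $n\geq2$ and $3n+2<L$. If there is a constructible profile of type $(n,N)$, then there is one of type $(\lfloor n/2\rfloor-1,\,N+1)$.
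\end{lemma}

\begin{proof}
Let $H$ have type $(n,N)$ with $x=0$, and put $q=n+e-1\geq1$. Consider the table
\[
\begin{array}{c|ccccc}
 & [-n,-1] & 0 & [1,q-1] & q & [q+1,q+n]\\ \hline
H'' & 2 & e & -1 & -1 & -1\\
D'' & 1 & e-2 & -2 & e-2 & 1\\
G'' & 1 & 2 & 1 & 1-e & -2
\end{array}
\]
The middle row has sum $2n+2(e-2)-2(q-1)=0$ and is symmetric about $q/2$. It is therefore the second difference of a function $D$ of period $L$ which vanishes outside $(-n,q+n)$ modulo $L$. This function first increases and then decreases, so $D\geq0$. Put $G=H-D$. In the table $G''\leq1$ except at $0$, where $G''=2$. Hence $H\to G$ is a move. Summing the last row gives
\[G(q+1)-G(q)=(h-n)+2+(q-1)+(1-e)=h+1.\]

The profile $G^*(x)=-G(q-x)$ is also constructible. Its second difference is $2$ on $[-n,-1]$, $e-1$ at $0$, and $-1$ on $[1,q-1]$, and $G^*(0)-G^*(-1)=h+1$. Let $n'=\lfloor n/2\rfloor-1$, so that $2n'+1\leq n-1$. If $e\geq1$, then $G^*$ has type $(n',N+1)$ at $x=0$, with $(h+1,e-1)$ in place of $(h,e)$. If $e=0$, it has this type at $x=-1$, with $(h-1,2)$ in place of $(h,e)$.
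\end{proof}

We now prove the lower bound in Theorem~\ref{bal}. It is trivial for $m\leq16$, so let $m\geq17$. Put $k=\lfloor(L-3)/6\rfloor\geq2$ and $r=\lfloor\log_2(k+2)\rfloor$. Let $H$ be the even profile with $H(0)=0$ whose second difference is $2$ for $|x|\leq k$, $-1$ for $k<|x|\leq3k+1$, and $0$ on the rest of the period. Then $H\geq0$ and $0\to H$ is a move. At $x=k$, the profile $H$ has type $(2^r-2,\,6k+1)$.

Applying Lemma~\ref{halve} $r-1$ times, we get a reachable profile $G$ of type $(0,N)$, where
\[N=6k+r\geq m-9+r>m+\log_2m-13.\]
Let $Y$ be an admissible sequence that agrees with $G$ near $-\infty$. By \eqref{peak} and periodicity, there is a very negative $j$ with $|y_{j+m-1}|\geq N/3$. Also $|s_j|=|G(j)-G(j+1)|\leq2L\leq2^{m-1}$. Lemma~\ref{reduce}(a) gives $c_m\geq N/3-1$, which is the required bound. \hfill$\Box$

\subsection{Preliminaries to the upper bound}

Let $m$ be large and fix $Y$ as in Lemma~\ref{reduce}(b). On the lattice $\Lambda=\{(t,x)\in\ints^2: t\equiv x \bmod 2\}$ define
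\[f(t,x)=Y_{((m+1)x-(m-1)t)/2}.\]
We think of $t$ as time and call $(t-1,x\pm1)$ the {\it parents} of $(t,x)$. A {\it backward path} is a sequence of points, each a parent of the one before. Admissibility says that
\begin{equation}\label{heat}
|2f(t,x)-f(t-1,x-1)-f(t-1,x+1)|\leq2.
\end{equation}
We also have
\begin{equation}\label{per}
f(t,x)=f(t-m-1,x-L),\qquad |f(t,x)-f(t,x')|\leq m^4|x-x'|.
\end{equation}
On any bounded range of $x$, the function $f$ is constant for sufficiently negative $t$. Below, $g$ always denotes $f$ or $-f$.

Integrality enters through the following lemma.

\begin{lemma}\label{path}
Let $\lambda\in\ints+\frac12$ and let $P(t,x)$ be one of
\[\lambda x-\frac{x^2}2,\qquad \lambda x+\frac t2,\qquad \lambda x-x^2-\frac t2.\]
Then every point of $\Lambda$ starts an infinite backward path along which $g-P$ is non-decreasing.
\end{lemma}

\begin{proof}
In each case $P$ is integer-valued on $\Lambda$, and twice its value at a point exceeds the sum of its values at the parents by $1$. If $g-P$ were smaller at both parents, it would be smaller by at least $1$ at each. Then $2g(t,x)-g(t-1,x-1)-g(t-1,x+1)\geq3$, contradicting \eqref{heat}.
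\end{proof}

Up to additive constants, each of the three families is invariant under $x\mapsto x_0\pm x$ for $x_0\in\ints$.

A {\it $t$-interval} is an interval of integers, possibly a single point, whose endpoints have the parity of $t$. For a $t$-interval $I$ and $x\in I$, let $[g,t,I](x)$ be the least $h$ such that, for some $\lambda\in\ints+\frac12$,
\[g(t,x+w)\leq h+\lambda w-\frac{w^2}2\qquad\text{whenever }x+w\in I\text{ and }(t,x+w)\in\Lambda.\]
It is an integer, and it is at least $g(t,x)$ if $(t,x)\in\Lambda$.

\begin{lemma}\label{hull}
Let $h=[g,t,I](x)$. There are integers $p$ and $w_-\leq0\leq w_+$, with $w_-,w_+$ both zero or both non-zero, such that $[x+w_-,x+w_+]$ is a $t$-interval in $I$ and the function $Q(w)=h+pw-(w^2+|w|)/2$ satisfies:
\begin{itemize}
\item[(i)] $g(t,x+w_\pm)\geq Q(w_\pm)$;
\item[(ii)] $[g,t,I](x+w)\geq Q(w)$ for $w_-\leq w\leq w_+$;
\item[(iii)] $[g,t-1,J](x)\geq h$, where $J=[x+w_--1,\,x+w_++1]$.
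\end{itemize}
\end{lemma}

\begin{proof}
If $(t,x)\in\Lambda$ and $g(t,x)=h$, take $w_\pm=0$. Otherwise, by minimality of $h$, each $\lambda\in\ints+\frac12$ has a witness $w\neq0$ with $x+w\in I$ and $g(t,x+w)\geq h+\lambda w-w^2/2$. All witnesses are negative when $\lambda$ is large, and positive when $-\lambda$ is large. Let $p-\frac12$ be the largest $\lambda$ with a positive witness $w_+$, and let $w_-$ be a witness for $p+\frac12$. Then (i) holds.

Suppose that a parabola $h_1+\lambda w-w^2/2$, with $\lambda\in\ints+\frac12$, is at least $g(t,x+w)$ at $w=w_\pm$. Its difference with $Q$ is $h_1-h+(\lambda-p)w+|w|/2$, which is monotone because $|\lambda-p|\geq\frac12$. By (i), the parabola is therefore at least $Q$ on all of $[w_-,w_+]$. This proves (ii). By Lemma~\ref{path}, such a parabola lying above $g(t-1,\cdot)$ on $J$ also lies above $g(t,\cdot)$ at $x+w_\pm$. This proves (iii).
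\end{proof}

\subsection{The upper bound}

Put $A=10^6$ and define $F$ on $[0,L]$ by
\[F(0)=0,\qquad F'(\delta)=\frac{L-2\delta}3+A\log\frac{2L}{\delta+1}.\]
Thus $F''(\delta)=-\frac23-\frac A{\delta+1}$ and $F(\delta)\geq\delta(L-\delta)/3$.

A {\it configuration} consists of a choice of $g=\pm f$, a time $t$, two $t$-intervals $I',I$, and points $x'\in I'$, $x\in I$. We require that the gap $d=\min I-\max I'$ lies in $[0,0.8L]$ and that both intervals have length at most $d/500$. Its {\it width} is $\delta=x-x'$, and its {\it value} is
\[[g,t,I](x)+[-g,t,I'](x')-F(\delta).\]
The values are bounded above by \eqref{per}, and they lie in finitely many cosets of $\ints$. So they have a maximum $V$, and a configuration of value $V$ is called {\it maximal}. Taking single points for the intervals, we get
\begin{equation}\label{plain}
|f(t,x+\delta)-f(t,x)|\leq F(\delta)+V\qquad(\delta\text{ even},\ 0\leq\delta\leq0.8L).
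\end{equation}
In particular $V\geq0$. We will show that $V=0$. For large widths, periodicity improves on \eqref{plain}.

\begin{lemma}\label{far}
If $\delta$ is even and $0.6L\leq\delta\leq0.9L$, then
\[|f(t,x+\delta)-f(t,x)|\leq F(\delta)+V-AL/10.\]
\end{lemma}

\begin{proof}
Put $n=m+1$ and $k=L-\delta$, and let $S$ be a sum of $n$ independent uniform random signs. By \eqref{per}, $f(t,x+\delta)=f(t-n,x-k)$. By \eqref{heat}, $|f(t,x)-\mathbb E f(t-n,x+S)|\leq n$. If $|S|\leq L/10$, then $0\leq k+S\leq L/2$, so \eqref{plain} and the concavity of $F$ give
\[|f(t-n,x+S)-f(t-n,x-k)|\leq F(k)+V+F'(k)S.\]
The last term has mean zero on this symmetric event. On the complementary event, whose probability is at most $2e^{-L^2/(200n)}$, the left side is at most $2m^5$ by \eqref{per}. Hence, for large $m$,
\[|f(t,x+\delta)-f(t,x)|\leq F(k)+V+n+1.\]
Finally $F(\delta)-F(k)\geq A(\delta-k)\log2\geq0.13AL\geq AL/10+n+1$.
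\end{proof}

\begin{lemma}\label{small}
A maximal configuration has $\delta=0$ or $\delta\geq A/4$.
\end{lemma}

\begin{proof}
Suppose $0<\delta<A/4$, so that $F''<-2$ on $[0,\delta+2]$. Apply Lemma~\ref{hull} at $x$. If $w_\pm\neq0$, we may replace $x$ by $x+1$ or by $x-1$. Since $Q(1)+Q(-1)=2h-2$, part (ii) and maximality give $F(\delta+1)+F(\delta-1)-2F(\delta)\geq-2$, which is false. So $w_\pm=0$, and the same holds at $x'$. Hence $\delta$ is even and $g(t,x)-g(t,x')=F(\delta)+V$. Now \eqref{heat} and \eqref{plain} give
\begin{align*}
2F(\delta)+2V&\leq\bigl(g(t-1,x+1)-g(t-1,x'-1)\bigr)\\
&\qquad+\bigl(g(t-1,x-1)-g(t-1,x'+1)\bigr)+4\\
&\leq F(\delta+2)+F(\delta-2)+2V+4.
\end{align*}
This again contradicts $F''<-2$.
\end{proof}

The next lemma is the main step. It shows that a maximal configuration uses only a small part of the room allowed for its intervals.

\begin{lemma}\label{key}
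Consider a maximal configuration with $\delta\geq A/4$. Apply Lemma~\ref{hull} to $g$ at $x$ and to $-g$ at $x'$, and let $r$ be the largest modulus of the four numbers $w_\pm$ so obtained. Put $\omega=AL/10$ if $\delta>0.7L$, and $\omega=0$ otherwise. Then
\[Ar^2/\delta+\omega\leq600\,r.\]
\end{lemma}

\begin{proof}
We have $r\leq\delta/500$ and $1.1\delta\leq0.9L$. Put $b=F'(\delta)$ and $\gamma=\frac13+\frac A{4\delta}$, so that $\frac13\leq\gamma\leq\frac43$. For $|z|\leq\delta/10$,
\[F(\delta+z)\leq F(\delta)+bz-\gamma z^2.\]
Let $h=[g,t,I](x)$ and $h'=[-g,t,I'](x')$, so that $h+h'=F(\delta)+V$. Define
\[a(s,w)=g(s,x+w)-h-bw,\qquad a'(s,w)=-g(s,x'-w)-h'-bw.\]
By \eqref{plain} and Lemma~\ref{far}, at every time $s$,
\begin{equation}\label{E}
a(s,w)+a'(s,w')\leq-\omega-\gamma(w+w')^2\qquad\text{if }|w+w'|\leq\delta/10.
\end{equation}
Lemma~\ref{path} applies to $a$ and to $a'$, with $\lambda$ ranging over a suitable coset of $\ints$.

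In these coordinates, Lemma~\ref{hull} gives integers $w_\pm,w'_\pm$ and functions
\[q(w)=pw-\frac{w^2+|w|}2,\qquad q'(w)=p'w-\frac{w^2+|w|}2,\]
with $p,p'$ real, such that $a(t,w_\pm)\geq q(w_\pm)$ and $a'(t,w'_\pm)\geq q'(w'_\pm)$. We take $p=0$ if $w_\pm=0$, and $p'=0$ if $w'_\pm=0$. By part (ii) and maximality,
\begin{equation}\label{max}
q(w)+q'(w')\leq-\gamma(w+w')^2\qquad(w_-\leq w\leq w_+,\ \ w'_-\leq w'\leq w'_+).
\end{equation}
Taking $(w,w')=(\pm1,0)$ and $(0,\pm1)$, when these are in range, shows that $|p|,|p'|\leq1$.

If $r=0$, then \eqref{E} gives $\omega=0$ and we are done. Let $r\geq1$. All the properties above are preserved when we exchange $a$ and $a'$, or change the sign of $w$ in both. So we may assume that $w_+=r$, and hence $w_-<0$. Put $v=w'_+\leq r$. Taking $w=w'=v$ in \eqref{max} gives $-3v-v^2\leq-\frac43v^2$. Therefore
\[v\leq9\qquad\text{and}\qquad a'(t,v)\geq-54.\]

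Suppose now that $Ar^2/\delta+\omega>600r$. Choose $\mu\in[-201,-200]$ in the coset for which Lemma~\ref{path} applies to $a'(s,v+k)$ and $\mu k-k^2-s/2$. Put
\[\Pi(k)=-54+\mu k-k^2,\qquad k_\pm=\pm\lceil|w_\pm|/2\rceil,\qquad z_\pm=w_\pm+v+k_\pm,\]
\[E_\pm=q(w_\pm)+\Pi(k_\pm)+\gamma z_\pm^2+\omega.\]
Writing $w=|w_\pm|\geq1$, we have
\[q(w_\pm)\geq-\tfrac12w^2-\tfrac32w,\qquad k_\pm^2\leq\tfrac14w^2+\tfrac34w,\qquad z_\pm^2\geq\tfrac94w^2-27w.\]
The coefficient $\frac13$ in $\gamma$ makes the main quadratic terms cancel, since $\frac13\cdot\frac94=\frac12+\frac14$. What remains is
\[E_\pm\geq\mu k_\pm+\frac{9A}{16\delta}w^2+\omega-93w.\]
As $\mu k_-\geq100|w_-|$, we get $E_-\geq1$. As $\mu k_+\geq-201r$, our assumption gives $E_+\geq1$.

By Lemma~\ref{path} there is a backward path $(s,v+k(s))$, with $k(t)=0$, on which
\[a'(s,v+k(s))\geq\Pi(k(s))+\frac{t-s}2.\]
The function $a'(s,v+k)$ is bounded for $s\leq t$ and $k_-\leq k\leq k_+$. So the path must reach $k_-$ or $k_+$. Let this first happen at time $s_0$, with $k(s_0)=k_i$ and $i\in\{+,-\}$. By Lemma~\ref{path} again, there are $\lambda$ with $|\lambda+2\gamma z_i|\leq\frac12$ and a backward path $(s,w(s))$, with $w(t)=w_i$, on which
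\[a(s,w(s))\geq q(w_i)+\lambda(w(s)-w_i)-\frac{t-s}2.\]
Put $z(s)=w(s)+v+k(s)$. When we add the two inequalities, the terms in $t-s$ cancel. So \eqref{E} gives
\begin{equation}\label{sum}
q(w_i)+\Pi(k(s))+\lambda\bigl(z(s)-z_i+k_i-k(s)\bigr)\leq-\omega-\gamma z(s)^2
\end{equation}
at each time $s\in[s_0,t]$ for which $|z(s)|\leq\delta/10$.

We claim that this includes all $s\in[s_0,t]$. In this range,
\[q(w_i)\geq-2r^2,\quad \Pi(k(s))\geq-256r^2,\quad |\lambda|\leq9r,\quad |{-z_i}+k_i-k(s)|\leq3r.\]
Hence \eqref{sum} implies $z(s)^2/3\leq285r^2+9r|z(s)|$, and so $|z(s)|\leq46r$. Now $|z(t)|\leq2r$, the quantity $z$ changes by at most $2$ at each step, and $48r<\delta/10$. The claim follows by induction.

Take $s=s_0$ in \eqref{sum} and put $\zeta=z(s_0)-z_i$. We obtain
\[E_i+\gamma\zeta^2+(\lambda+2\gamma z_i)\zeta\leq0.\]
But $E_i\geq1$ and $\gamma\zeta^2-|\zeta|/2\geq-3/16$, a contradiction.
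\end{proof}

We can now complete the proof of Theorem~\ref{bal}. Suppose that some maximal configuration has $\delta\geq A/4$. Since $600r\leq1.2L$, Lemma~\ref{key} rules out $\delta>0.7L$. It also gives $r\leq600\delta/A$, so that
\[2r+2\leq1208\,\delta/A<\delta/501.\]
The two intervals $J$ of Lemma~\ref{hull}(iii) have length at most $2r+2$, and their gap lies between $\delta-2r-2$ and $\delta$. With the same $g$, $x$ and $x'$, they therefore form a configuration at time $t-1$, and by (iii) it is again maximal.

Repeating this, we get a maximal configuration with the same $x$ and $x'$ at every earlier time. Its intervals lie within $R=\delta/500$ of $x$ and $x'$, so at a sufficiently early time $g$ is constant on their union. Taking $\lambda=\frac12$ in the definition of $[\pm g,t,\cdot]$ then gives $F(\delta)+V\leq R^2+R$. This is impossible, because $F(\delta)\geq\delta(L-\delta)/3\geq\delta^2/7$.

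By Lemma~\ref{small}, a maximal configuration thus has $\delta=0$. Its intervals are then the same single point, and $V=0$. Since $Y_j=f(j,j)$ and $Y_{j+m+1}=f(j,j+2)$, inequality \eqref{plain} yields
\[2|y_j|=|Y_j-Y_{j+m+1}+\eps_j|\leq F(2)+2\leq2F'(0)+2.\]
By Lemma~\ref{reduce}(b), $c_m\leq L/3+A\log(2L)+7$ for all large $m$. The finitely many remaining $m$ are absorbed in the constant $C$. \hfill$\Box$

\section{Abelian complexity}

In this section we prove Theorem~\ref{ab}. We keep the notation of \eqref{rec}, but work with $D_1$ in place of $D_2$.

\subsection{The upper bound in Theorem~\ref{ab}}

Although the coordinates of a Parikh vector can vary by about $m/3$, their second differences vary by a bounded amount. Let $(\nabla y)_j=y_j-y_{j-1}$.

\begin{lemma}\label{second}
Let $U$ be a factor of $\bu$, let $\Psi(U)=(y_0,\dots,y_{m-1})$, and put $\theta=\xi(\Psi(U))/\xi(1,\beta^{-1},\dots,\beta^{1-m})$. Then
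\[\bigl|(\nabla^2y)_j-\theta(\beta-1)^2\beta^{-j}\bigr|<7.42\qquad(2\leq j<m).\]
\end{lemma}

\begin{proof}
Write $\Psi(U)=\sum\eps_kM^k\be$ with $|\eps_k|\leq1$, and put $\eps_k=0$ for $k<0$. Extend $(y_j)$ to all $j\in\ints$ by \eqref{rec}, with $y_j=0$ for large $j$. Then $v_j=M^{-j}\Psi(U)$ for $j\leq0$. All eigenvalues other than $\beta$ have modulus less than $1$, so $z_j=y_j-\theta\beta^{-j}$ tends to $0$ as $j\to\pm\infty$. Moreover $z_j-z_{j+1}-\dots-z_{j+m}=\eps_j$.

Define operators $P$ and $Q$ on bounded sequences by
\[(Pz)_j=\tfrac12(z_{j+m}+z_{j-1}),\qquad (Qz)_j=\tfrac12(z_{j+m}-z_{j-1}).\]
Then $\nabla=1-P+Q$ and $(1-P)z=\frac12\nabla\eps$. It follows that
\[\nabla z=\tfrac12\nabla\eps+Qz\qquad\text{and}\qquad(1-P)(z-\tfrac12\eps)=\tfrac12Q\eps.\]
Since $P^n(z-\frac12\eps)\to0$ pointwise, we obtain
\[2\nabla^2z=\nabla^2\eps+Q\nabla\eps+Q^2\eps+\sum_{n\geq0}Q^3P^n\eps.\]
In the supremum norm, the operator $QP^n$ has norm $2^{-n}\binom n{\lfloor n/2\rfloor}\leq(n+1)^{-1/2}$. Hence $Q^3P^n$ has norm at most $(\lfloor n/3\rfloor+1)^{-3/2}$, and
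\[2|(\nabla^2z)_j|\leq4+2+1+3\sum_{k\geq1}k^{-3/2}<14.84.\qedhere\]
\end{proof}

As $U$ runs over the factors of length $n$, the number $\theta$ stays in an interval of length $mc_m$. Cover this by at most $10mc_m+1$ intervals of length $1/10$. In each of them, Lemma~\ref{second} leaves at most $15$ values for each integer $(\nabla^2y)_j$. Each of $y_0$ and $y_1$ takes at most $c_m+1$ values. Thus
\[\rho(n)\leq(10mc_m+1)(c_m+1)^2\,15^{m-2},\]
which is at most $16^m$ for large $m$. \hfill$\Box$

\subsection{The lower bound in Theorem~\ref{ab}}

Let $0\leq k\leq L$. For an integer sequence $(y_j)_{j\geq0}$ put $\sigma_j=s_j-k$ and $\eta_j=y_j-\sigma_{j+1}$. We call the sequence {\it $k$-good} if:
\begin{itemize}
\item it agrees with the periodic sequence $(1^k0^{L-k})^\infty$ for large $j$;
\item $\sigma_0=0$;
\item $\eta_j\in\{0,1,2\}$ for odd $j<m-1$, and $\eta_j\in\{-1,0,1\}$ for all other $j$.
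\end{itemize}

\begin{lemma}\label{good}
The $k$-good sequences have at most $R_m$ distinct initial vectors $v_0$.
\end{lemma}

\begin{proof}
Take finitely many $k$-good sequences, all agreeing for $j\geq J\geq m$. Put $\eta_j'=\eta_j-1$ for odd $j<m-1$, and $\eta'_j=\eta_j$ otherwise. Since $\eps_j=\eta_j-k$, relation \eqref{rec} shows that $v_0$ differs from $\sum_{j<J}\eta'_jM^j\be\in D_1$ by a vector common to all the sequences. As $s(v_0)=k$, these elements of $D_1$ have the same coordinate sum. Up to a common sign, they are therefore Parikh vectors of factors of one length.
\end{proof}

\begin{lemma}\label{tail}
Let $u_0\cdots u_{m-1}$ be a binary word with $k$ ones and $u_0=u_{m-1}=0$. There is a sequence $(y_j)_{j\geq m}$ that begins with this word, agrees with $(1^k0^{L-k})^\infty$ for large $j$, and has $|\eta_j|\leq1$ for all $j\geq m$.
\end{lemma}

\begin{proof}
A binary sequence of period $L$ with $k$ ones per period has $\eta_j=y_j-y_{j+1}$. Fix $J$ and exchange $y_j$ with $y_{j+1}$ for all $j\leq J$ with $j\equiv J\pmod L$. In the new sequence any $L$ consecutive terms still have sum $k$, except that $y_{J+1}+\dots+y_{J+L}=k+y_{J+1}-y_J$. So the formula for $\eta_j$ persists for $j\neq J-1$, while $\eta_{J-1}=y_{J-1}-y_{J+1}$. In both cases $|\eta_j|\leq1$.

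Starting from $(1^k0^{L-k})^\infty$, we perform such exchanges at decreasing, widely spaced positions $J>3m$. Adjacent transpositions generate all permutations, so we can make the period beginning at $j=m$ equal to $u_0\cdots u_{m-2}$. The next term is $u_0=u_{m-1}$.
\end{proof}

The sequence of Lemma~\ref{tail} has $\sigma_m=0$. By \eqref{rec}, to extend it to a $k$-good sequence it suffices to choose integers $y_j$ and $\sigma_j$ with $\sigma_0=\sigma_m=0$ and
\[y_j+\sigma_{j+1}=\sigma_j+u_j\qquad(0\leq j<m),\]
such that each $y_j-\sigma_{j+1}$ lies in the prescribed range. At $j=0$ we take $y_0=\sigma_1=0$. At $j=m-1$ we take $y_{m-1}=\sigma_{m-1}$, which is allowed if $|\sigma_{m-1}|\leq1$.

We count the words $y_1\cdots y_{m-2}$ that arise for some choice of $u_1,\dots,u_{m-2}\in\{0,1\}$. Let $\Sigma_j$ be the set of values of $\sigma_j$ compatible with $y_1\cdots y_{j-1}$, so that $\Sigma_1=\{0\}$. With $T=\{-1,0,1\}$, the possible pairs $y_j:\Sigma_{j+1}$ are as follows.
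\[
\begin{array}{c|c|lll}
 & \Sigma_j & \multicolumn{3}{c}{y_j:\Sigma_{j+1}}\\ \hline
j\text{ odd} & \{0\} & 0:\{0\} & 1:\{-1,0\} & \\
 & \{0,1\} & 0:\{0\} & 1:T & 2:\{0\}\\
 & T & 0:\{-1,0\} & 1:T & 2:\{0\}\\ \hline
j\text{ even} & \{0\} & 0:\{0,1\} & 1:\{0\} & \\
 & \{-1,0\} & -1:\{0\} & 0:T & 1:\{0\}\\
 & T & -1:\{0\} & 0:T & 1:\{0,1\}
\end{array}
\]
In particular $|\sigma_{m-1}|\leq1$ always holds. For both parities, the transitions between sets of sizes $1$, $2$ and $3$ are counted by the primitive matrix
\[\begin{pmatrix}1&1&0\\2&0&1\\1&1&1\end{pmatrix}.\]
Its characteristic polynomial $x^3-2x^2-2x+2$ is negative at $2.48$, so its dominant eigenvalue $\lambda$ exceeds $2.48$. We obtain at least $c\lambda^m$ distinct words, for an absolute constant $c>0$. There are at most $m$ values of $k$, so Lemma~\ref{good} gives $R_m\geq c\lambda^m/m$. This exceeds $2.48^m$ for large $m$. \hfill$\Box$

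\section{Conclusion}

Theorem~\ref{bal} gives the order of $c_m-m/3$, but not its asymptotic value. The construction of Lemma~\ref{halve} gains $1/3$ at each dyadic scale. The upper bound allows a much larger constant gain at each scale. We expect the construction to be optimal, but have not proved this.

\begin{problem}
Is $c_m=\frac13(m+\log_2m)+O(1)$?
\end{problem}

We have not tried to optimize either base in Theorem~\ref{ab}.

\begin{problem}
Does $R_m^{1/m}$ converge, and if so, what is its limit?
\end{problem}

\end{document}
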